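\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Large $N$ Expansion and Integrality of Chern-Simons Invariants of Hyperbolic Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
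Let $DM$ be the double of a compact hyperbolic three-manifold $M$ with totally geodesic boundary. We prove that the $SU(N)$ Chern-Simons state sum of $DM$, taken at real $q$ over all representations, has a complete 't~Hooft expansion with rational coefficients when $q^N$ is fixed and small. This expansion satisfies Gopakumar-Vafa integrality, and Labastida-Mari\~no-Ooguri-Vafa integrality holds for every link in $DM$. Moreover, the integer invariants of a null-homologous curve in $\partial M$ detect its genus, and its leading amplitude counts the spanning surfaces of least genus.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Large $N$ duality predicts that Chern-Simons theory is a string theory. For the three-sphere, Gopakumar and Vafa \cite{GV} proposed the topological string on the resolved conifold as the dual. Ooguri and Vafa \cite{OV}, and then Labastida, Mari\~no and Vafa \cite{LMV}, deduced that the colored HOMFLY invariants of a link should be governed by integers that count surfaces. This LMOV conjecture is the subject of the work of Liu and Peng \cite{LP}. Liu, Peng and Zhu \cite{LPZ} have proved it for all framings.

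Much less is known for other three-manifolds. There are dual geometries for lens spaces and other spherical manifolds \cite{AKMV,BB}. Circle bundles are described by the $q$-deformation \cite{AOSV} of the Gross-Taylor string \cite{GT}; see \cite{Ma,D} for rigorous expansions at $q=1$. For a rational homology sphere, the perturbative series at the trivial connection has a genus expansion with analytic coefficients \cite{GLM}, but this concerns only one flat connection.

In this paper we treat the whole state sum for an infinite class of closed hyperbolic manifolds, the doubles of manifolds with geodesic boundary. State sums of this kind away from roots of unity go back to Frohman and Kania-Bartoszynska \cite{FK} for $N=2$. Our subject is their behavior as $N\to\infty$.

\subsection{Predictions of large $N$ duality}

Put $t=q^N$ and $z=q^{-1/2}-q^{1/2}$. A string description of a partition function $Z_N$ makes three predictions.
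\begin{itemize}
\item[(i)] For fixed $t$, $\log Z_N$ has an asymptotic expansion $\sum_g F_g(t)z^{2g-2}$.
\item[(ii)] Once multiple covers are removed, the closed and open amplitudes are given by integers.
\item[(iii)] The index $g$ is the genus of surfaces in the manifold, and the amplitudes count such surfaces.
\end{itemize}
Theorems \ref{thm:exp} and \ref{thm:int} establish (i) and (ii). Theorem \ref{thm:genus} establishes (iii) for the leading amplitude of a curve in $\partial M$. The statements are in Section \ref{sec:main}. We work at real $q$, and we do not identify the amplitudes with Gromov-Witten invariants.

\subsection{Main ideas of the proof}

The proof has three ingredients.
\begin{itemize}
\item For real $q$, a quantum $6j$-symbol is an inner product in three ways. We average the three Cauchy-Schwarz bounds, using hyperbolic dihedral angles as weights. The resulting estimate is uniform in both $N$ and $q$. Angle structures give convergence in rank one in other settings, for example in \cite{LMSWY}.

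\item We reduce integrality in $DM$ to the LMOV theorem in $S^3$. A one-handle is a limit of full twists, as in Rozansky's work \cite{R}. A regularized two-handle is a Gaussian operator on symmetric functions, and an argument of Mellit \cite{Me} shows that it preserves the LMOV form. The uniform estimate lets us remove the regulator.

\item The leading amplitude of a curve is a signed sum over surfaces, by a formula of Magee and Puder \cite{MP}. We sort the terms by the subgroup of $\pi_1M$ which they carry. The corresponding covering space has a handlebody core, and there skein theory shows that the signed sum equals $1$.
\end{itemize}

Section 2 collects notation and known results. Section 3 defines the invariants and states the theorems. The uniform estimate is proved in Section 4, and the theorems in Sections 5, 6 and 7. Section 8 lists open problems.

\section{Preliminary}

\subsection{Symmetric functions and the LMOV theorem}

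Write
\[
[k]=q^{-k/2}-q^{k/2},\qquad z=[1],\qquad \delta=\frac{t^{-1/2}-t^{1/2}}{z}.
\]
The Adams operation $\psi_k$ raises $q^{1/2}$, $t^{1/2}$, an auxiliary variable $y$ and all variables of symmetric functions to the $k$-th power. We set $\Exp f=\exp\sum_k\psi_k(f)/k$ and denote its inverse by $\Log$. Let $P_k=[k]p_k$, where $p_k$ is the power sum. Let $s_B[zx]$ be the Schur function $s_B(x)$ with each $p_k$ replaced by $P_k$. For a tuple $\vec B$ of partitions we take products over separate alphabets.

The framed HOMFLY bracket in $S^3$ satisfies $\br{\cL_+}-\br{\cL_-}=z\br{\cL_0}$ and $\br{\emptyset}=1$. A positive curl contributes $t^{-1/2}$ and a trivial circle contributes $\delta$. We write $\cL_{\vec A}$ for $\cL$ colored by partitions. It is a linear combination of cables of $\cL$.

\begin{theorem}[{\cite{LP}, \cite[Theorem 1.3]{LPZ}}]\label{thm:lmov}
For an oriented link $\cL\subset S^3$ with framings $f_\alpha$, there are $R_{\vec B}\in\Z[z^2,t^{\pm1/2}]$ such that
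\[
\Log\sum_{\vec A}(-1)^{\sum f_\alpha|A^\alpha|}\br{\cL_{\vec A}}s_{\vec A}(x)
=z^{-2}\sum_{\vec B\ne\emptyset}R_{\vec B}\,s_{\vec B}[zx].
\]
\end{theorem}

A \emph{bipartition} is a pair $\lambda=(\lambda^+,\lambda^-)$ of partitions, and $|\lambda|=|\lambda^+|+|\lambda^-|$. For large $N$ it labels the top summand $V_\lambda$ of the $U_q(\mathfrak{gl}_N)$-module $V_{\lambda^+}\otimes V_{\lambda^-}^*$. By Koike \cite{Kk}, its character is
\[
s_\lambda=\exp\Big(-\sum_k k\,\partial_{p_k}\partial_{\bar p_k}\Big)\,s_{\lambda^+}\bar s_{\lambda^-}.
\]
Here a bar denotes the dual, that is, a parallel curve with the opposite orientation. The quantum dimension $d_\lambda$ is the value of $s_\lambda$ at $p_k=\bar p_k=\psi_k\delta$.

\begin{lemma}\label{lem:omega}
Put $b=y\delta/(1-y^2)$ and $\eta=-y^2/(1-y^2)$. Then
\[
\Omega_y:=\sum_\lambda y^{|\lambda|}d_\lambda s_\lambda
=\Exp\big(\eta(\delta^2-1)\big)\,e^{S},
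\]
where
\[
S=\sum_{k\ge1}\frac{\psi_k(b)(p_k+\bar p_k)+\psi_k(\eta)\,p_k\bar p_k}{k}.
\]
\end{lemma}

\begin{proof}
By the Cauchy identity, $\Omega_y$ is obtained from
$\exp\sum_k y^k(p_kp_k'+\bar p_k\bar p_k')/k$
by applying Koike's operator in both sets of variables and putting $p'_k=\bar p'_k=\psi_k\delta$. For each $k$, rescale the variables by $\sqrt k$ and use twice the Gaussian identity
\[
e^{-\partial_u\partial_{\bar u}}e^{au\bar u+cu+\bar c\bar u}
=\frac1{1+a}\exp\frac{au\bar u+cu+\bar c\bar u-c\bar c}{1+a}.\qedhere
\]
\end{proof}

\subsection{Representations at real $q$}

Let $0<q<1$ and $t=q^N$, and let $V$ be the vector representation. The finite dimensional type one modules of $U_q(\mathfrak{sl}_N)$ or $U_q(\mathfrak{gl}_N)$ form a $C^*$-tensor category \cite{NT}. We use three standard facts.
\begin{itemize}
\item[(U1)] Cyclic rotation of the factors in $\Hom(\one,W_1\otimes\dots\otimes W_k)$ is unitary. A cup or cap colored $V$ has norm $\delta^{1/2}$.
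\item[(U2)] Let $v$ and $v'$ run through orthonormal bases of $\Hom(\one,W\otimes V_\lambda)$ and $\Hom(\one,V_\lambda^*\otimes W')$. Join them along $V_\lambda$ and multiply by $d_\lambda^{1/2}$. As $\lambda$ varies, this gives an orthonormal basis of $\Hom(\one,W\otimes W')$.
\item[(U3)] The adjoint of the braiding $\check{\cR}_{W,W'}$ is $\check{\cR}_{W',W}$.
\end{itemize}

For a dominant weight of $\mathfrak{sl}_N$ put $|\lambda|=\min_{c\in\Z}\sum_i|\lambda_i-c|$. For a fixed bipartition and large $N$ this agrees with the earlier notation.

\begin{lemma}\label{lem:count}
The following bounds hold for all $N$ and $q$.
\begin{itemize}
\item[(a)] At most $4^m$ dominant weights have $|\lambda|\le m$.
\item[(b)] If $V_\nu\subset V_\lambda\otimes V_\mu$, then $|\nu|\le|\lambda|+|\mu|$ and $d_\nu\le d_\lambda d_\mu$.
\item[(c)] $\dim\Hom(\one,V_{\lambda^1}\otimes\dots\otimes V_{\lambda^k})\le k^{\sum|\lambda^i|/2}$.
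\item[(d)] $d_\lambda\ge t^{-|\lambda|/4}$, and $d_\lambda\ge\binom N{|\lambda|}$ if $|\lambda|\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent each weight by a bipartition of size $|\lambda|$. Then (a) and (b) are immediate.

For (c), the dimension is at most that of the space of intertwiners from the product of the $V_{\lambda^{i,-}}$ to the product of the $V_{\lambda^{i,+}}$. Consider a product of $k$ Schur functions of total degree $m$. The sum of the squares of its multiplicities is the dimension of the endomorphism algebra of a module induced from an irreducible module of a Young subgroup. By Frobenius reciprocity this is at most the index, hence at most $k^m$. Now apply the Cauchy-Schwarz inequality.

For (d), write $d_\lambda=\sum_w q^{-(\rho,w)}$, a sum over weights with multiplicity. The first bound follows from
\[
(\rho,\lambda)=\frac12\sum_k k(N-k)(\lambda_k-\lambda_{k+1})
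\ge\frac N4\sum_k\min(k,N-k)(\lambda_k-\lambda_{k+1})=\frac N4|\lambda|.
\]
By convexity $d_\lambda\ge\dim V_\lambda$. Every vector with $|\lambda^+|$ entries $1$, $|\lambda^-|$ entries $-1$ and all other entries $0$ is a weight. This gives the second bound.
\end{proof}

\section{Chern-Simons invariants of hyperbolic doubles}

\subsection{A canonical surgery presentation}

Throughout, $M$ is a compact, connected, oriented hyperbolic three-manifold with non-empty totally geodesic boundary. Its double $DM$ is closed and hyperbolic.

By Kojima \cite{Kj}, $M$ has a canonical decomposition into truncated convex polyhedra $P$. In the projective model the vertices of $P$ lie outside the closed ball, and their polar planes are disjoint and cover $\partial M$. By \emph{edges} and \emph{faces} we mean those which are not in $\partial M$. By Mostow rigidity the decomposition depends only on the topology of $M$.

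Drilling out the edges leaves a handlebody $H$. Let $c_e\subset\partial H$ be the meridian of the edge $e$, with the surface framing and any orientation. Attaching two-handles along the $c_e$ gives back $M$. Hence $DM=\partial(M\times I)$ is obtained from $DH=\#^r(S^1\times S^2)$ by surgery on $c=\bigcup c_e$.

Draw $DH$ with $r$ dotted circles. Modulo $2$, the framings of the $c_e$ form a cocycle representing $w_2(M\times I)=0$ \cite[\S5.7]{GS}. Full twists through the dotted circles change this cocycle by arbitrary coboundaries. We may therefore fix a diagram in which every $c_e$ has even framing.

\subsection{The bracket in $\#^r(S^1\times S^2)$}

The bracket of a colored link in $DH$ is defined by inserting, at each dotted circle, the projection onto the invariant vectors. It is an isotopy invariant and satisfies the skein relations. It is the only such invariant up to a scalar, because the HOMFLY skein module of $\#^r(S^1\times S^2)$ over $\Q(q^{1/2},t^{1/2})$ is spanned by the empty link \cite{GZ}.

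A negative full twist $\tau$ acts on the summand $V_\lambda$ of a bundle of strands by
\begin{equation}\label{eq:twist}
\theta_\lambda=t^{|\lambda|/2}q^{(\kappa_{\lambda^+}+\kappa_{\lambda^-})/2},
\qquad \kappa_A=\sum_iA_i(A_i-2i+1).
\end{equation}
The projection is therefore $\prod(\tau-\theta_\lambda)/(1-\theta_\lambda)$, the product being over the non-trivial summands. It follows that, for large $N$, the $\mathfrak{gl}_N$ bracket is the value at $t=q^N$ of an element of
\[
\cR=\Q[q^{\pm1/2},t^{\pm1/2}]\big[(1-t^{j/2}q^{k/2})^{-1}:\ j\ge0,\ (j,k)\ne(0,0)\big].
\]
We expand elements of $\cR$ both in $\Q(q^{1/2})((t^{1/2}))$ and, around $q^{1/2}=1$, in $\Q(t^{1/2})((z))$. The two orders are denoted by $\ord_t$ and $\ord_z$. The coefficients of the second expansion have no poles in $0<t<1$.

Formula \eqref{eq:twist} has two further consequences.
\begin{itemize}
\item[(B1)] The bracket in $DH$ is the $t$-adic limit, as $m\to\infty$, of the brackets of the links in $S^3$ obtained by replacing each dotted circle by $\tau^m$.
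\item[(B2)] The bracket of an uncolored link with $k$ components has $\ord_z\ge-k$. Indeed, this holds in $S^3$, and the coefficients of the projection are regular at $z=0$.
\end{itemize}

\subsection{Chern-Simons partition function}

Let $\cL\subset DH\setminus c$ be a framed oriented link, possibly colored. A \emph{state} $\lambda$ assigns a bipartition $\lambda_e$ to each edge. Put $|\lambda|=\sum|\lambda_e|$ and
\[
Z_\lambda(\cL)=\prod_e d_{\lambda_e}\cdot\br{c_\lambda\cup\cL}\in\cR,
\qquad Z(\cL)=\sum_\lambda Z_\lambda(\cL).
\]
If $f_\alpha$ are the framings of the components of $\cL$ in our diagram, we set
\[
Z_{\mathrm{CS}}(\cL)=\sum_{\vec A}(-1)^{\sum f_\alpha|A^\alpha|}Z(\cL_{\vec A})\,s_{\vec A}(x).
\]

There is also a sum at finite rank. Let $\gamma$ be empty, or an oriented simple closed curve in $\partial M$ with the surface framing and the color $V$. For $0<q<1$ put
\begin{equation}\label{eq:ZN}
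Z_N(\gamma)=\sum_\lambda\prod_e d_{\lambda_e}\cdot\br{c_\lambda\cup\gamma}_{\mathfrak{sl}_N},
\end{equation}
where each $\lambda_e$ runs through \emph{all} dominant weights of $\mathfrak{sl}_N$. At a root of unity, with the usual truncation, \eqref{eq:ZN} is the Witten-Reshetikhin-Turaev invariant of $(DM,\gamma)$ up to normalization.

\subsection{Main results}\label{sec:main}

\subsubsection{Existence and integrality}

\begin{Theorem}\label{thm:exp}
\begin{itemize}
\item[(i)] The series $Z(\cL)$ converges in $\Q(q^{1/2})((t^{1/2}))$ and in $\Q(t^{1/2})((z))$. It is an isotopy invariant of $\cL$ in $DM$ and satisfies the skein relations.
\item[(ii)] There is $t_0=t_0(M,\gamma)>0$ with the following property. If $0<t<t_0$ and $q=t^{1/N}$, then \eqref{eq:ZN} converges absolutely, and $Z(\gamma)\in\Q(t^{1/2})((z))$ is its asymptotic expansion to all orders as $N\to\infty$.
\end{itemize}
\end{Theorem}

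\begin{Theorem}\label{thm:int}
For every framed oriented link $\cL\subset DM$ there are integers $n_{\vec B;g,Q}$ such that
\[
\Log Z_{\mathrm{CS}}(\cL)=\sum_{\vec B}\sum_{g\ge0}\sum_{Q\in\Z/2}n_{\vec B;g,Q}\,z^{2g-2}t^Q\,s_{\vec B}[zx].
\]
For fixed $\vec B$ the exponents $Q$ are bounded below. For fixed $\vec B$ and $Q$ only finitely many $g$ occur. The closed invariants $n_{g,Q}=n_{\emptyset;g,Q}$ vanish unless $g\ge2$ and $Q>0$.
\end{Theorem}

Together these give the Gopakumar-Vafa form of the free energy.

\begin{corollary}
For $0<t<t_0$ we have $\log Z_N(\emptyset)\sim\sum_{g\ge2}F_g(t)z^{2g-2}$. Each $F_g$ is a rational function of $t^{1/2}$, and as formal series
\[
\sum_{g\ge2}F_g(t)z^{2g-2}=\sum_{g\ge2}\sum_{Q>0}\sum_{k\ge1}\frac{n_{g,Q}}k\,[k]^{2g-2}t^{kQ},
\qquad n_{g,Q}\in\Z .
\]
\end{corollary}

\subsubsection{An application to the genus of curves}

Let $\gamma\subset\partial M$ be an essential simple closed curve which is null-homologous in $M$. Its \emph{genus} $g$ is the least genus of an embedded oriented surface in $M$ with boundary $\gamma$. Choose a base point on $\gamma$. Let $\nu(\gamma)$ be the number of subgroups of $\pi_1M$ generated by elements $a_1,b_1,\dots,a_g,b_g$ with $\prod[a_i,b_i]=\gamma$. These are the subgroups carried by singular spanning surfaces of genus $g$, so $\nu(\gamma)\ge1$.

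\begin{Theorem}\label{thm:genus}
The number $\nu(\gamma)$ is finite, and
\[
\frac{Z(\gamma)}{Z(\emptyset)}=G(t)\,z^{2g-1}+O(z^{2g+1}),
\qquad \lim_{t\to1}(1-t)^{2g-1}G(t)=\nu(\gamma).
\]
\end{Theorem}

In particular $G\ne0$, and Theorems \ref{thm:exp} and \ref{thm:int} give the following.

\begin{corollary}
The genus of $\gamma$ is the least $h$ such that $n_{(1);h,Q}\ne0$ for some $Q$. For all but finitely many $t\in(0,t_0)$,
\[
\lim_{N\to\infty}\frac{\log|Z_N(\gamma)/Z_N(\emptyset)|}{\log N}=1-2g .
\]
\end{corollary}

\subsubsection{An example of the closed invariants}

For every $g\ge2$ there are manifolds with an ideal triangulation consisting of $g$ tetrahedra and one edge. They are hyperbolic, their boundary is connected of genus $g$, and this triangulation is the canonical decomposition \cite{FMP}. In Appendix \ref{app:ex} we show that
\begin{equation}\label{eq:example}
Z(\emptyset)=1+2z^{2g-2}t^{g-1}+\text{higher powers of }t .
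\end{equation}
Thus the first closed invariant is $n_{g,g-1}=2$. The two contributions come from the surface $\partial M$ with its two orientations.

\section{A uniform estimate}

\subsection{Polyhedra}

Let $G_P\subset S^2$ be the graph dual to a polyhedron $P$. Color its edges by irreducible modules and put a unit invariant vector at each vertex. Denote the value of this planar network by $\ev_P$.

Subdivide each $P$ by a pulling triangulation. This adds no vertices and is shellable. In every tetrahedron, the three dihedral angles at a vertex are the angles of a hyperbolic triangle in the polar plane, so their sum is less than $\pi$. Choose $\epsilon>0$ such that each of these sums, and each dihedral angle $\alpha_e$ of each $P$, is at most $\pi/(1+\epsilon)$. Put
\[
\beta_e=(1+\epsilon)\frac{\alpha_e}{2\pi}\le\frac12 .
\]

\begin{proposition}\label{prop:poly}
There is $C$, depending only on $M$, such that for all $N$, $q$ and colors $\lambda_e$,
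\[
|\ev_P|\le C^{1+\sum|\lambda_e|}\prod_{e\subset P}d_{\lambda_e}^{-\beta_e}.
\]
\end{proposition}

\begin{proof}
First consider a tetrahedron $\Delta$ with angles $\alpha_{ij}$. Let $w_{ij}\ge0$ be the logarithm of the quantum dimension on the edge $ij$. By Lemma \ref{lem:count}(b), the $w_{ij}$ satisfy the triangle inequalities. Number the vertices so that $w=w_{12}+w_{34}$ is the largest of the three sums over opposite edges.

Join two vertex vectors along the edge $12$ and the other two along the edge $34$. Then $\ev_\Delta$ is the pairing of the two resulting vectors. By (U2),
\begin{equation}\label{eq:CS}
|\ev_\Delta|\le e^{-w/2}.
\end{equation}
Define $r_1,\dots,r_4$ by
\[
r_1+r_2=w_{12},\quad r_3+r_4=w_{34},\quad r_1+r_3=w_{13},\quad r_1+r_4=w_{14}.
\]
Since $w$ is maximal, $r_i+r_j\ge w_{ij}$ for all $i\ne j$. Also $2r_1\ge w_{13}+w_{14}-w_{34}\ge0$, and similarly every $r_i\ge0$. Therefore
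\[
\sum_{i<j}\alpha_{ij}w_{ij}\le\sum_ir_i\sum_{j\ne i}\alpha_{ij}\le\frac{\pi w}{1+\epsilon}.
\]
With \eqref{eq:CS} this gives
\begin{equation}\label{eq:tet}
|\ev_\Delta|\le\prod_{i<j}d_{\lambda_{ij}}^{-(1+\epsilon)\alpha_{ij}/2\pi}.
\end{equation}

Now consider $P$. Expand the vector of each face in the basis (U2) given by the triangulation of that face. The coefficients have modulus at most $1$, and each diagonal contributes $d^{1/2}$.

Next remove the tetrahedra in the reverse order of a shelling. There are no interior vertices, so each tetrahedron except the first is attached along one or two triangles. Expand the part of the network dual to its exposed triangles in an orthonormal basis dual to the attaching triangles. The coefficient is $\ev_\Delta$ in the first case. In the second case it is $d\cdot\ev_\Delta$, where $d$ belongs to the newly exposed edge. Thus $|\ev_P|$ is at most a sum of terms
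\[
\prod_{\text{interior edges}}d\ \prod_{\text{diagonals}}d^{1/2}\ \prod_\Delta|\ev_\Delta| .
\]
The angles add up to $2\pi$ around an interior edge, to $\pi$ along a diagonal, and to $\alpha_e$ along an edge of $P$. By \eqref{eq:tet}, each term is at most $\prod d_{\lambda_e}^{-\beta_e}$. Each new color occurs in the product of two earlier colors, so Lemma \ref{lem:count}(a)--(c) bounds the number of terms by $C^{1+\sum|\lambda_e|}$.
\end{proof}

\subsection{Terms of the state sum}

\begin{proposition}\label{prop:term}
\begin{itemize}
\item[(i)] There is $C=C(M,\gamma)$ such that, for all $N$ and $q$, the term $\lambda$ of \eqref{eq:ZN} has modulus at most $C^{1+|\lambda|}\delta^{C}\prod_e d_{\lambda_e}^{-\epsilon}$.
\item[(ii)] For every $\cL$ there is $C_\cL$, with $C_\emptyset=0$, such that both $\ord_tZ_\lambda(\cL)$ and $\ord_zZ_\lambda(\cL)$ are at least $\epsilon|\lambda|/4-C_\cL$.
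\end{itemize}
\end{proposition}

\begin{proof}
By cabling we may assume that $\cL$ is colored by $V$. Each face doubles to a sphere in $DH$. These spheres cut $DH$ into punctured copies of $S^3$, one for each $P$, and in such a copy $c$ traces out the graph $G_P$. Write the projection at each sphere as $\sum vv^*$ over an orthonormal basis of invariant vectors. The bracket becomes a sum of at most $C^{1+|\lambda|}$ products of networks, one network for each $P$.

In each copy of $S^3$, isotope the diagram of $\cL$ into a neighborhood of $G_P$, with all crossings, cups and caps close to the vertices. An edge of $G_P$ now carries $V_{\lambda_e}$ and a fixed number $k$ of strands $V$ or $V^*$. Decompose this product orthogonally into summands $V_\mu$. By Lemma \ref{lem:count} there are at most $C^{1+|\lambda|}$ of them, and
\[
|\mu|\le|\lambda_e|+k,\qquad d_\mu\ge\delta^{-k}d_{\lambda_e}.
\]
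Each vertex carries a unit vector acted on by a fixed number of cups, caps and crossings.

Now apply Proposition \ref{prop:poly}. Around an edge of $M$ the exponents $\beta$ add up to $1+\epsilon$. They cancel the factor $d_{\lambda_e}$ and leave $d_{\lambda_e}^{-\epsilon}$. For $\gamma\subset\partial M$ there are no crossings, and (i) follows from (U1).

For (ii), fix $\lambda$. By (U3) and \eqref{eq:twist}, each crossing has norm at most $t^{-1/2}q^{-k}$, where $k$ is independent of $N$. Let $N\to\infty$ with either $q$ or $t$ fixed. Then
\[
Z_\lambda(\cL)=O\Big((\delta t^{-1/2})^{C'}\prod_e d_{\lambda_e}^{-\epsilon}\Big),
\]
where $C'$ depends only on the numbers of strands, cups, caps and crossings of $\cL$. For fixed $q$ we have $\delta=O(t^{-1/2})$. For fixed $t$ we have $\delta=O(N)$ and $z\asymp1/N$. The two bounds of Lemma \ref{lem:count}(d) now give the two orders.
\end{proof}

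\section{Proof of Theorem \ref{thm:exp}}

\subsection{Convergence and invariance}

Both series converge by Proposition \ref{prop:term}(ii). They define the same element of $\Q[[z,t^{1/2}]][z^{-1},t^{-1/2}]$. The skein relations hold term by term.

It remains to slide a strand of $\cL$ colored $V$ over $c_e$. Call the resulting link $\cL'$, and fix the colors of the other edges. Color $c_e$ by $\lambda$, and use (U2) to fuse it with the parallel strand of $\cL'$. This gives
\[
d_\lambda\br{c_\lambda\cup\cL'}=\sum_\mu d_\lambda d_\mu\,T(\lambda,\mu).
\]
In the network $T(\lambda,\mu)$, the curve $c_e$ has color $\lambda$ on a short arc and $\mu$ elsewhere, and the strand of $\cL$ is attached at the ends of that arc. If we instead color $c_e$ by $\mu$ and fuse it with $\cL$ along the short arc, we get
\[
d_\mu\br{c_\mu\cup\cL}=\sum_\lambda d_\lambda d_\mu\,T(\lambda,\mu).
\]
Each summand is the left side with an orthogonal projection inserted. This projection is a polynomial in the full twist with coefficients in $\cR$. It has norm at most $1$, so the proof of Proposition \ref{prop:term}(ii) applies to each summand. The double series therefore converges and can be rearranged. Hence $Z(\cL')=Z(\cL)$.

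\subsection{The asymptotic expansion}

Let $E$ be the number of edges. At most $4^{En}$ terms of \eqref{eq:ZN} have $|\lambda|=n$. With $C$ as in Proposition \ref{prop:term}(i), choose $t_0$ so that $4^ECt_0^{\epsilon/8}<1$. By Lemma \ref{lem:count}(d), for $t<t_0$ the sum
\[
\sum_\lambda C^{1+|\lambda|}\prod_e d_{\lambda_e}^{-\epsilon/2}
\]
is bounded independently of $N$. In particular \eqref{eq:ZN} converges absolutely.

Fix $m$ and let $N\ge2m$. If $|\lambda|>mE$, then some edge has $|\lambda_e|>m$. By Lemma \ref{lem:count}(d), this edge satisfies
\[
d_{\lambda_e}\ge\min\Big\{\binom Nm,\ t^{-N/8}\Big\}.
\]
So all these terms together are $O(N^{C-\epsilon m/2})$.

For large $N$, the other terms correspond to the states with $|\lambda|\le mE$. Their $\mathfrak{sl}_N$-invariant vectors are $\mathfrak{gl}_N$-invariant, so these terms equal $Z_\lambda(\gamma)$. For fixed $t$, each of them is meromorphic at $z=0$. Since $m$ is arbitrary and $z\asymp1/N$, this proves (ii).\qed

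\section{Proof of Theorem \ref{thm:int}}

\subsection{Gaussian operators preserve the pole structure}

Call a series \emph{admissible} if it equals $\Exp(f/z^2)$, where $f$ is a power series without constant term in $y$ and the variables $P_k$ of finitely many alphabets, with coefficients in $\Q[z^2,t^{\pm1/2}]$. The next lemma is a variant of results of Mellit \cite{Me}, and we follow his method.

\begin{lemma}\label{lem:gauss}
Let $p_k$ and $\bar p_k$ be the power sums of two of the alphabets. The operator $\exp\sum_k k\,\psi_k(\eta)\,\partial_{p_k}\partial_{\bar p_k}$ preserves admissibility.
\end{lemma}

\begin{proof}
Apply the operator to $\Exp(f/z^2)$. By Wick's formula, the logarithm of the result is a sum over connected directed graphs $\mathcal G$ whose vertices and edges carry positive integers $k_v$ and $m_e$. The weight of such a graph is
\[
w(\mathcal G)=\frac1{|\mathrm{Aut}\,\mathcal G|}\prod_e m_e[m_e]^2\psi_{m_e}(\eta)
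\prod_v\frac{\partial_v\psi_{k_v}(f)}{k_v[k_v]^2}.
\]
Here $\partial_v$ has a factor $\partial/\partial P_{m_e}$ for each outgoing edge and $\partial/\partial\bar P_{m_e}$ for each incoming edge. The weight vanishes unless $k_v\mid m_e$ whenever $e$ meets $v$.

Let $b_1$ be the first Betti number of $\mathcal G$. Multiplying all labels by $d$ replaces $w$ by $d^{b_1-1}\psi_d(w)$. By M\"obius inversion, $\Log$ of the result is
\[
\sum_{\gcd(k_v)=1}\ \sum_{n\ge1}\frac1n\Big(\sum_{d\mid n}\mu(n/d)\,d^{b_1}\Big)\psi_n\,w(\mathcal G).
\]
For a tree only $n=1$ contributes. So it suffices to show that
\[
\prod_e[m_e]^2\Big/\prod_v[k_v]^2\ \in\ z^{2b_1-2}\,\Q[z^2].
\]
This is a rational function of $z^2$ with the stated order at $q=1$. Let $q$ be a root of unity of order $d>1$. Root a spanning tree at a vertex whose label is not divisible by $d$. Each vertex with $d\mid k_v$ then has its own edge towards the root, and that edge has $d\mid m_e$. Hence there is no pole at $q$.
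\end{proof}

\subsection{Integrality}

Put $Z_y(\cL)=\sum_\lambda y^{|\lambda|}Z_\lambda(\cL)$. This is the bracket of $c\cup\cL$ with each $c_e$ colored by $\Omega_y$. Define $Z_{\mathrm{CS},y}$ accordingly. Let $Z^{(m)}_y$ be the same series, computed in $S^3$ after replacing each dotted circle by $\tau^{2m}$. This replacement does not change the parities of the framings.

Replace each $c_e$ by two parallel copies with opposite orientations. By Theorem \ref{thm:lmov}, the partition function of the resulting link in $S^3$ is admissible. The copies of $c_e$ carry no signs, since their framings are even.

To color $c_e$ by a function of $p_k$ and $\bar p_k$, one replaces these variables by $k\partial_{p_k}$ and $k\partial_{\bar p_k}$, applies the resulting operator, and sets $p_k=\bar p_k=0$. By Lemma \ref{lem:omega}, coloring by $\Omega_y$ therefore has three steps:
\begin{enumerate}
\item apply the operator of Lemma \ref{lem:gauss};
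\item substitute $P_k=\bar P_k=\psi_k(zb)$, where $zb=y(t^{-1/2}-t^{1/2})/(1-y^2)$;
\item multiply by $\Exp\big(\eta(\delta^2-1)\big)$.
\end{enumerate}
Each step preserves admissibility, so $Z^{(m)}_y$ is admissible.

By Theorem \ref{thm:lmov}, all colored brackets in $S^3$, including the $d_\lambda$, lie in $\Z((q^{1/2}))[t^{\pm1/2}]$. The operation $\Log$ preserves series with Schur coefficients in this ring. So does the change from $s_B(x)$ to $s_B[zx]$, because $z^{-1}=q^{1/2}+q^{3/2}+\cdots$. Hence the coefficient of $y^nt^Qs_{\vec B}[zx]$ in $\Log Z_y^{(m)}$ lies in
\[
z^{-2}\Q[z^2]\cap\Z((q^{1/2}))=z^{-2}\Z[z^2].
\]
By (B1), for large $m$ this coefficient equals the corresponding coefficient of $\Log Z_{\mathrm{CS},y}$.

By Proposition \ref{prop:term}(ii), every $Z_y(\cL_{\vec A})$ lies in $\Q(q^{1/2})[y]((t^{1/2}))$, and $Z_y(\emptyset)-1$ has positive order in $t$. So for fixed $\vec B$ the exponents $Q$ are bounded below, and for fixed $\vec B$ and $Q$ only finitely many $n$ occur. We may therefore put $y=1$, which commutes with every $\psi_k$. This gives the stated expansion.

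Finally, $Z(\emptyset)-1$ has positive order in both $t$ and $z$. The same holds for $\Log Z(\emptyset)$, so $n_{g,Q}=0$ if $Q\le0$ or $g\le1$.\qed

\section{Proof of Theorem \ref{thm:genus}}

Let $X$ be the two-complex dual to the decomposition of $M$. It is a spine of $M$. Its one-skeleton is a spine of $H$, and its two-cells are attached along the $c_e$.

\subsection{Surfaces of least genus}

\begin{lemma}\label{lem:top}
Let $\Sigma$ be a connected oriented surface of genus $h$ with one boundary circle, and let $f:\Sigma\to M$ take $\partial\Sigma$ to $\gamma$. Then $h\ge g$. If $h=g$, then $f$ is $\pi_1$-injective.
\end{lemma}

\begin{proof}
Double $M$ along an annulus $A\subset\partial M$ with core $\gamma$. The result is irreducible and $A$ is incompressible in it. The double of $f$ represents a homology class $\xi$.

Take an incompressible embedded surface that realizes the Thurston norm $\|\xi\|$. We may assume that it meets $A$ in circles parallel to $\gamma$. Their algebraic number is $1$. In each half, join adjacent circles of opposite orientation by annuli until only one is left. This preserves the Euler characteristic, and no discs or spheres occur. Hence $\|\xi\|\ge2(2g-1)$.

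By Gabai \cite[Corollary 6.18]{Ga}, singular surfaces give the same norm as embedded ones. So $h\ge g$, and for $h=g$ the double of $f$ realizes the norm. Suppose that it kills an essential loop. By Scott \cite{S}, this loop lifts, up to homotopy, to a simple closed curve in a cover of some finite degree $k$. Compressing that curve gives $\|k\xi\|<k\|\xi\|$, which is impossible.
\end{proof}

\subsection{The degree of $z$}

Suppose that the components of an uncolored link $\cL\subset DH$ are grouped into \emph{blocks}. Its cumulant is
\[
\Cum(\cL)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\br{\cL_I},
\]
where $\pi$ runs through the partitions of the set of blocks. A \emph{filling} of $\cL$ is a map to $DH$ of a compact oriented surface with boundary $\cL$ and no closed components, which becomes connected when each block is collapsed to a point. Let $e(\cL)$ be the least value of $-\chi$ over all fillings, or $\infty$ if there is none.

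\begin{lemma}\label{lem:cum}
$\ord_z\Cum(\cL)\ge e(\cL)$.
\end{lemma}

\begin{proof}
A crossing change affects only the terms in which both strands lie in the same factor. Hence
\[
\Cum(\cL_+)-\Cum(\cL_-)=z\Cum(\cL_0),
\]
where the blocks of the two strands are merged in $\cL_0$; compare \cite[\S3]{LPZ}. Adding a band to a filling shows that $e(\cL_+)=e(\cL_-)\le e(\cL_0)+1$.

We use induction on the number of points in which $\cL$ meets the $r$ spheres of the one-handles. If there are none, the usual skein induction reduces us to a trivial link. Its cumulant is $0$ if it has several blocks. Otherwise the bound is given by discs.

Now let a strand cross one of the spheres. Sweep it once around that sphere. It passes through each of the other strands, and returns with its framing changed by $\pm2$. Therefore
\[
(1-t)\Cum(\cL)=z\sum_i u_i\Cum(\cL_i),\qquad u_i\in\Z[t^{\pm1/2}],
\]
where each $\cL_i$ is a smoothing of a link homotopic to $\cL$. If the two strands cross the sphere in opposite directions, $\cL_i$ has fewer intersections. Otherwise $\cL_i$ is $\cL$ with a braid inserted.

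Apply this relation $j$ times to the terms of the second kind. By induction, all terms with fewer intersections have order at least $e(\cL)$. The other terms are $z^j$ times cumulants of links with a bounded number of components. By (B2) their order tends to infinity with $j$.
\end{proof}

Let $S_e$ be the curve $c_e$ colored by the series $S$ of Lemma \ref{lem:omega}, and put $\mathbf S=\sum_eS_e$. The cumulant expansion gives
\begin{equation}\label{eq:W}
W_y:=\frac{Z_y(\gamma)}{Z_y(\emptyset)}=\sum_{j\ge0}\frac1{j!}\Cum(\gamma,\underbrace{\mathbf S,\dots,\mathbf S}_{j}),
\end{equation}
where each argument is one block. By \cite{Mo2}, the curve $c_e$ colored by $p_k$ is $z/[k]$ times a sum of $k$ knots, each homotopic to $c_e^k$.

Given a filling of a term of \eqref{eq:W}, cap each block $p_k$ or $\bar p_k$ with a disc, and each block $p_k\bar p_k$ with an annulus. Map the caps to the corresponding two-cells. We obtain a connected surface $\hat\Sigma$ in $X$ with boundary $\gamma$. The coefficient $\psi_k(b)$ of a disc has order $-1$ in $z$, and the coefficient $\psi_k(\eta)$ of an annulus has order $0$. By Lemmas \ref{lem:cum} and \ref{lem:top}, every term of \eqref{eq:W} has order at least $2g-1$.

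Put $y=1$. By Theorem \ref{thm:int} only odd powers of $z$ occur. Hence $W_1=G(t)z^{2g-1}+O(z^{2g+1})$.

\subsection{The leading coefficient}

Put $q=e^u$, $t=e^s$ and $N=s/u$. An element of $\cR$ is a power series in $u,s$ divided by a product of linear forms, so it is a sum of homogeneous rational functions. A bracket has a finite limit as $q\to1$ for each large integer $N$. So its parts of negative degree vanish, and it lies in $\Q[[s]]((N^{-1}))$. The same holds for the $z$-adic sums and quotients above. Reduction modulo $s$ is the \emph{classical limit}. Since $1/N$ is $z/(1-t)$ to leading order, we must prove
\begin{equation}\label{eq:goal}
a(1)=\nu(\gamma),
\end{equation}
where $a(y)$ is the coefficient of $N^{1-2g}$ in the classical limit of $W_y$.

If the components of a link represent words $w_i\in\pi_1H$, the classical limit of its bracket is a Haar integral over $U(N)^r$. Magee and Puder \cite[Main Theorem]{MP} prove that
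\begin{equation}\label{eq:MP}
\int\prod_i\tr(w_i)=\sum_{(\Sigma,f)}\chi^{(2)}(\mathrm{Stab}\,f)\,N^{\chi(\Sigma)} .
\end{equation}
Here $f$ maps a compact oriented surface without closed components to the graph $X^{(1)}$, with boundary $(w_i)$. Pairs are taken up to homeomorphism and homotopy relative to the boundary. The group $\mathrm{Stab}\,f$ is the stabilizer of the class of $f$ in the mapping class group, and $\chi^{(2)}$ is the $L^2$-Euler characteristic. Only finitely many terms with a given $\chi(\Sigma)$ are non-zero.

The weights in \eqref{eq:MP} are multiplicative over components. So cumulants are given by the same sum, restricted to fillings. Thus $a(y)$ is a weighted sum of \emph{diagrams}. A diagram is a list of terms of $\mathbf S$ together with a filling whose capped surface $\hat\Sigma$ has genus $g$. Modulo any power of $y$, only finitely many diagrams have non-zero weight.

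The image of $\pi_1\hat\Sigma$ is one of the subgroups $\Gamma$ counted by $\nu(\gamma)$. Sorting the diagrams by this image, we write
\[
a(y)=\sum_\Gamma a_\Gamma(y).
\]

\begin{lemma}\label{lem:one}
There is $D$ such that every $a_\Gamma$ is a polynomial of degree at most $D$ with $a_\Gamma(1)=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:top}, $\Gamma$ is free on $a_1,b_1,\dots,a_g,b_g$. If the image of a diagram is contained in $\Gamma$, it equals $\Gamma$. Indeed, the homomorphism $\pi_1\hat\Sigma\to\Gamma$ is induced by a map of surfaces of degree one.

Let $X_\Gamma$ be the cover of $X$ belonging to $\Gamma$, and lift $\gamma$ to it. A diagram lifts exactly when its image is contained in $\Gamma$. The lift is unique, and it has the same stabilizer, because homotopies relative to the boundary lift. Hence $a_\Gamma$ is the weighted sum of all diagrams of $X_\Gamma$.

Let $Y\subset X_\Gamma$ be a finite connected subcomplex which carries $\gamma$. Let $M_Y$ be the union of the corresponding handles in the cover of $M$, so that $\gamma\subset\partial M_Y$. Our definitions apply to this handle decomposition, and give series $Z^Y_y$ and $a_Y(y)$. The latter is the weighted sum of the diagrams lying in $Y$.

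The networks of $M_Y$ are the networks $G_P$, with the trivial color on two-cells that are not in $Y$. So the proof of Proposition \ref{prop:term}(ii) applies, with $\epsilon$ and $C_\gamma$ independent of $Y$ and $\Gamma$. The coefficient of $y^n$ in $Z^Y_y(\gamma)/Z^Y_y(\emptyset)$ therefore has order at least $\epsilon n/4-C_\gamma$ in $z$. This bounds the degree of $a_Y$ by a constant $D$. Letting $Y$ grow, we see that $a_\Gamma$ has degree at most $D$ and equals $a_Y$ for all sufficiently large $Y$.

By Lemma \ref{lem:core} below, we can choose such a $Y$ with $\pi_1Y\cong\Gamma$. Since $X_\Gamma$ is an aspherical two-complex with free fundamental group, $H_2(Y)\subset H_2(X_\Gamma)=0$. A compact orientable three-manifold with boundary, free fundamental group and $H_2=0$ is a handlebody, by \cite[Chapter 5]{H} and the Poincar\'e conjecture. So $DM_Y=\#^{2g}(S^1\times S^2)$.

The proof of Theorem \ref{thm:exp}(i) shows that $Z_1^Y$ is a skein invariant of links in $DM_Y$. By uniqueness, $Z_1^Y(\gamma)/Z_1^Y(\emptyset)$ is the bracket of $\gamma$ in $\#^{2g}(S^1\times S^2)$. By Schur orthogonality, its classical limit is
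\[
\int_{U(N)^{2g}}\tr\prod_{i=1}^g[A_i,B_i]=N^{1-2g}.
\]
Hence $a_\Gamma(1)=a_Y(1)=1$.
\end{proof}

By Lemma \ref{lem:one}, every $\Gamma$ is the image of a diagram whose weight is non-zero modulo $y^{D+1}$. There are finitely many such diagrams, so $\nu(\gamma)$ is finite. Summing over $\Gamma$ gives \eqref{eq:goal}.\qed

\section{Concluding Remarks and Future Research}

\subsection{The dual geometry}

The group $\pi_1M$ acts on hyperbolic four-space, and the quotient has conformal boundary $DM$. Its twistor space is a natural candidate for the dual geometry; Fine \cite{Fi} studies the case of the trivial group. We expect the $n_{\vec B;g,Q}$ to count holomorphic curves in this space, but we have not proved this.

\subsection{Other related problems}

Theorem \ref{thm:genus} and \eqref{eq:example} suggest that the first non-zero $F_g$ counts the closed surface subgroups of $\pi_1M$ of least genus. Our argument does not give this, since skein theory determines only ratios of partition functions.

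The estimates use real $q$. It remains open whether the same functions $F_g$, at $|t|=1$, describe the invariants at roots of unity. Cusped manifolds, and closed manifolds that are not doubles, also need a new idea, because the angle sums at the vertices are no longer less than $\pi$.

\appendix
\section{Appendix}

\subsection{Compact cores}

The following argument is adapted from Wise \cite{W}.

\begin{lemma}\label{lem:core}
Every finite subcomplex of $X_\Gamma$ lies in a finite connected subcomplex $Y$ for which $\pi_1Y\to\Gamma$ is an isomorphism.
\end{lemma}

\begin{proof}
The links of the vertices of $X$ are the planar graphs $G_P$. Color a simple cycle of length $\ell$ in $G_P$ by $V$, and the other edges trivially. Then $\ev_P=\delta^{1-\ell/2}$. Letting $\delta\to\infty$ in Proposition \ref{prop:poly}, we find that the sum of the $\beta_e$ along the cycle is at most $\ell/2-1$.

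For a non-empty subgraph $\Lambda\subset G_P$ with $v$ vertices put
\[
K(\Lambda)=1-\frac v2+\sum_{e\subset\Lambda}\beta_e .
\]
If $\Lambda$ is two-connected, summing the inequality for cycles over its regions gives $K\le0$. A vertex or a single edge has $K\le1/2$. Under a union at one vertex, the values of $K$ add and $1/2$ is subtracted. Under a disjoint union, $1$ is subtracted. So $K\le1/2$ always, and $K\le0$ unless $\Lambda$ is a tree.

Let $Y$ be a finite connected complex with $F$ two-cells, immersed in $X$. Counting corners gives
\begin{equation}\label{eq:GB}
\chi(Y)+\epsilon F=\sum_{\text{vertices}}K(\text{link}).
\end{equation}
Call an edge \emph{free} if it lies on at most one side of a two-cell. Only the ends of free edges can contribute positively to \eqref{eq:GB}.

Enlarge the given subcomplex to a finite connected $Y_0$ with $\pi_1Y_0\to\Gamma$ onto. Suppose that an immersion $Y_i\to X_\Gamma$ has been constructed. Suppose also that some edge path in $Y_i$ is not a null-homotopic loop, although its image is one. Attach a reduced van Kampen diagram along this path, and fold to an immersion $Y_{i+1}\to X_\Gamma$.

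The map $Y_i\to Y_{i+1}$ is onto on fundamental groups, so $\chi(Y_i)\ge1-b_1(Y_0)$ for all $i$. Since the diagrams are reduced, all free edges of $Y_i$ lie in $Y_0$. By \eqref{eq:GB}, the $Y_i$ have bounded size.

If the process did not stop, some $Y_i$ and $Y_j$ with $i<j$ would be isomorphic as based complexes over $X_\Gamma$. A based map between connected immersed complexes is unique, so $Y_i\to Y_j$ would be an isomorphism. This contradicts the choice of the path.

So the process stops at some $Y$, and $\pi_1Y\to\Gamma$ is an isomorphism. If two vertices of $Y$ have the same image, they are joined by a path with null-homotopic image, so they are equal. Hence $Y$ is a subcomplex.
\end{proof}

\subsection{Proof of \eqref{eq:example}}\label{app:ex}

Fix $q$ and let $N\to\infty$. Each face carries three strands of one color $\lambda$, so only $|\lambda^+|=|\lambda^-|$ contributes. By \eqref{eq:CS},
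\[
Z_\lambda(\emptyset)=O(d_\lambda^{1-g})=O\big(t^{(g-1)|\lambda|/2}\big).
\]
So it suffices to consider the adjoint module $A$, with $d=\delta^2-1\sim1/(tz^2)$.

The space $\Hom(\one,A^{\otimes3})$ has dimension two. Realize $A$ in $V\otimes V^*$, and let $v_+$ be the unit vector given by three disjoint arcs joining the three legs. The realization in $V^*\otimes V$ gives $v_-$ in the same way. A crossing identifies the two realizations, and it is unitary on $A$ by (U3) and \eqref{eq:twist}.

Before normalization, both vectors have squared norm asymptotic to $\delta^3$. Their inner product is a bounded combination of diagrams with two Seifert circles. A diagram with $k$ Seifert circles has bracket $O(t^{-k/2})$ \cite{Mo1}, so this inner product is $O(\delta^2)$. Thus $v_+$ and $v_-$ are asymptotically orthonormal.

If the four signs of a tetrahedron agree, its leading term consists of four circles, one around each vertex of the tetrahedron. So $d\cdot\ev_\Delta\sim\delta^2\delta^4/\delta^6=1$.

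Otherwise, choose two faces with the same sign. As in \eqref{eq:CS}, $d\cdot\ev_\Delta$ is the inner product of a unit vector built from these two faces and a unit vector built from the other two. By the previous case, the first vector is asymptotically parallel to the one which the other two faces would give if they also had this sign. So it is asymptotically orthogonal to the second vector, and $d\cdot\ev_\Delta\to0$.

Only the two constant choices of sign remain. Hence
\[
Z_A(\emptyset)\sim2d^{1-g}\sim2z^{2g-2}t^{g-1}.
\]

\end{document}
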